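# Exact Matching in Bipartite Chordal and Strongly Chordal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact Matching asks whether a graph with red and blue edges has a perfect matching with a prescribed number $k$ of red edges. El Maalouly, Haslebacher and Wulf identified four graph classes on which one can come within one of $k$, and asked whether the exact problem can be solved there in deterministic polynomial time. We give such an algorithm for two of them: bipartite chordal graphs and bipartite interval graphs. For the other two, strongly chordal graphs and interval graphs, we reduce the problem to Bounded Correct Parity Matching. For strongly chordal graphs we also prove the converse reduction. Our main tool is a local-to-global theorem for $\mathbb F_2$-valued functions on perfect matchings. It implies that in a bipartite chordal graph, every missing value of $k$ is certified by a single set of edges.

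## 1 Introduction

It is widely expected that every efficient randomized algorithm has an efficient deterministic counterpart. The Exact Matching problem (EM) is a standard test of this expectation. Its input is a graph with red and blue edges and an integer $k$, and it asks for a perfect matching with exactly $k$ red edges. Papadimitriou and Yannakakis [18] posed it in 1982, and Mulmuley, Vazirani and Vazirani [15] gave a randomized polynomial-time algorithm in 1987.

**History of Exact Matching.** Deterministic polynomial-time algorithms have mostly come from two sources. The first is counting by Pfaffian methods, which handles planar graphs and graphs of bounded genus [8, 21]. The second is regularity of the set of attainable values. Karzanov [12] described this set for complete and complete bipartite graphs. In these graphs, the attainable values of each parity form an arithmetic progression with difference two. This is called *Karzanov's property*.

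**Recent progress.** El Maalouly and Steiner [5] solved EM on graphs of bounded independence number. El Maalouly, Steiner and Wulf [6] studied Bounded Correct Parity Matching (BCPM), which asks for at most $k$ red edges and the parity of $k$. They solved it on bipartite graphs. We know of no published deterministic polynomial-time algorithm for general graphs; see [19] for the closely related minimum odd $T$-join problem.

The closest earlier work is by El Maalouly, Haslebacher and Wulf [4], who treated many dense classes by local search and by Karzanov's property. They showed that Karzanov's property fails on interval, bipartite interval, strongly chordal and bipartite chordal graphs. These classes do have *Karzanov's weak property*: between the smallest and the largest attainable value, no two consecutive values are missing. Whether this leads to an exact algorithm is one of the two open questions in the conclusion of [4]. Counting perfect matchings is #P-complete already on bipartite chordal graphs [17].

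For general graphs, Goel [9] recently derived a $2^{n^{o(1)}}$-time algorithm from new lower bounds for the permanent. A preprint of Du [2] claims polynomial time on all bipartite graphs, which would contain Theorem 1 below. We do not regard this claim as established. Its reduction to braces adds up the red counts of the braces independently. This fails for a 6-cycle with alternately colored edges, whose attainable values are 0 and 3, while its two braces are 4-cycles.

**Our contribution.** We address the question of [4] for all four classes.

**Theorem 1.** *EM can be solved in deterministic polynomial time on bipartite chordal graphs, and hence on bipartite interval graphs.*

**Theorem 2.** *Under deterministic polynomial-time Turing reductions, EM on strongly chordal graphs is equivalent to BCPM on general graphs. In particular, EM on interval graphs reduces to BCPM.*

We do not settle EM on general graphs, and we do not give an unconditional algorithm for interval or strongly chordal graphs. Theorem 2 identifies exactly what is needed for the strongly chordal case.

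Our method allows the attainable values to be irregular, and explains each missing value separately. Suppose that $k$ is missing. The matchings with the parity of $k$ then fall into two groups, those below $k$ and those above $k$. In a bipartite chordal graph, we show that membership in the lower group is a *linear* function of the matching over $\mathbb F_2$. Conversely, such a linear function proves that $k$ is missing, and it can be found by Gaussian elimination.

Linear algebra over $\mathbb F_2$ was used for the parity relaxation of EM in [6], building on Lovász [13]. Our local-to-global theorem is similar in spirit to results on low-degree generators of toric ideals [16, 20]. The generating sets in our algorithm adapt the cycle basis methods of Horton [11] and de Pina [1].

**Organization of the paper.** Section 2 fixes notation. Section 3 introduces the certificates and proves Theorem 1. Section 4 proves Theorem 2. The local-to-global theorem is proved in Appendix A, and the remaining lemmas in Appendix B.

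## 2 Preliminaries and Problem Definition

Graphs are finite and simple, with $n$ vertices and $m$ edges. We write $N(v)$ and $N[v]$ for open and closed neighborhoods. A *colored graph* has red and blue edges, and $r(F)$ is the number of red edges in $F$. We abbreviate perfect matching by PM. The set of PMs of $G$ is $\mathcal M(G)$. The extreme values of $r$ on it are $k_{\min}(G)$ and $k_{\max}(G)$, and both can be computed by weighted matching.

> **Problem EM**
> **Input:** A colored graph $G$ and an integer $k$.
> **Question:** Does some $M\in\mathcal M(G)$ satisfy $r(M)=k$?

> **Problem BCPM**
> **Input:** A colored graph $G$ and an integer $k\ge 0$.
> **Question:** Does some $M\in\mathcal M(G)$ satisfy $r(M)\le k$ and $r(M)\equiv_2 k$?

On a class closed under vertex deletion, a decision algorithm for EM also finds a solution, by fixing one edge at a time.

We identify edge sets with vectors over $\mathbb F_2$, so $+$ denotes symmetric difference. In a nonempty graph, a sum of PMs that equals zero has an even number of terms, and a sum that equals a PM has an odd number of terms. To see this, count the edges at one vertex.

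A function $\phi:\mathcal M(G)\to\mathbb F_2$ is *affine* if $\phi(M)=c+|M\cap L|$ for some $c\in\mathbb F_2$ and some edge set $L$. In a nonempty graph we can take $c=0$, by adding to $L$ the set of edges at one vertex if necessary. Thus $\sum_i M_i=0$ implies $\sum_i\phi(M_i)=0$.

### 2.1 Definition of Graph Classes

A chord of an even cycle is *odd* if its ends have odd distance along the cycle. A bipartite graph is *bipartite chordal* if it has no chordless cycle of length at least 6. A graph is *strongly chordal* if it has no chordless cycle of length at least 4 and each of its even cycles of length at least 6 has an odd chord. Both classes are closed under vertex deletion. They contain the bipartite interval graphs and the interval graphs, respectively (see [4]).

A vertex $v$ is *simple* if the sets $N[x]$, $x\in N[v]$, form a chain under inclusion. We use the following known facts.

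**Fact 3.**

1. *Every bipartite chordal graph with an edge has a non-isolated vertex $v$ for which the sets $N(x)$, $x\in N(v)$, form a chain* [10].
2. *A graph is strongly chordal if and only if its vertices can be deleted one by one so that each is simple when it is deleted* [7].

A *switch* is a 4-cycle $C$ such that $G-V(C)$ has a PM. We write $C_0,C_1$ for the two PMs of $C$, with $r(C_0)\le r(C_1)$. Two PMs *differ by a switch* if their sum is a 4-cycle. The next lemma is known (compare [3, 4]).

**Lemma 4.** *Let $G$ be bipartite chordal or strongly chordal. Any two PMs of $G$ are joined by a sequence of switches. If $k_{\min}(G)\le j+1$ and $j\le k_{\max}(G)$, then some PM has $j$ or $j+1$ red edges.*

*Proof.* It suffices to pass from $M$ to $M+C$ for an $M$-alternating cycle $C$. If $|C|\ge6$, an odd chord splits $C$ into two shorter even cycles $C',C''$, where $C'$ is $M$-alternating and $C''$ is $(M+C')$-alternating. Apply induction to both. The second statement follows because a switch changes $r$ by at most 2. ∎

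## 3 Parity Certificates

**Definition 5 (Parity Certificate).** Let $t\in\{0,2\}$. An edge set $L$ is a *$(k,t)$-certificate* if every PM $M$ satisfies both of the following.

1. If $r(M)\ge k$, then $|M\cap L|\equiv_2 0$.
2. If $r(M)\le k+t$, then $|M\cap L|\equiv_2 r(M)+k+1$.

A PM with $k$ or $k+t$ red edges cannot satisfy both conditions. So in any graph, a certificate excludes these values. Our structural result is the converse.

**Theorem 6.** *Let $G$ be a nonempty colored graph. Suppose that $G$ is bipartite chordal and $t=0$, or that $G$ is strongly chordal and $t=2$. Then $G$ has no PM with $k$ or $k+t$ red edges if and only if it has a $(k,t)$-certificate.*

### 3.1 A Sufficient Condition for Parity Certificates

**Definition 7 (Locally Affine Function).** A function $\phi:\mathcal M(G)\to\mathbb F_2$ is *$s$-locally affine* if the following hold.

- **(L1)** For each switch $C$, the value $\phi(N\cup C_0)+\phi(N\cup C_1)$ is the same for all PMs $N$ of $G-V(C)$.
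- **(L2)** For each set $U$ of at most $s$ vertices and each PM $N$ of $G-U$, the function $M\mapsto\phi(N\cup M)$ is affine on $\mathcal M(G[U])$.

**Theorem 8 (Local-to-Global Theorem).** *On a bipartite chordal graph, every 6-locally affine function is affine. On a strongly chordal graph, every 8-locally affine function is affine.*

The proof is given in Appendix A.

*Proof of Theorem 6, assuming Theorem 8.* Suppose that no PM has $k$ or $k+t$ red edges. Then every PM with $r(M)\equiv_2 k$ is either *low*, meaning $r(M)\le k-2$, or *high*, meaning $r(M)\ge k+t+2$. Let $\phi$ be the indicator function of the low PMs. We check that $\phi$ is $(6+t)$-locally affine.

For (L2), the PMs containing $N$ have red counts within $3+t/2<4+t$ of each other. So they do not include both a low and a high PM. If none is low, then $\phi=0$ on them. If none is high, then $\phi(M)=r(M)+k+1$ on them. Both functions are affine.

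For (L1), suppose first that $r(C_1)-r(C_0)$ is even. The switch preserves parity and cannot turn a low PM into a high one, so it never changes $\phi$.

Now suppose that $r(C_1)-r(C_0)=1$. Exactly one of $N\cup C_0$ and $N\cup C_1$ has the parity of $k$. Let $\rho(N)$ be its red count. The sum in (L1) equals 1 exactly when $\rho(N)\le k-2$. A switch in $G-V(C)$ changes $r(N)$ by at most 2, and hence changes $\rho(N)$ by at most 2. It therefore cannot move $\rho(N)$ between the low and the high range. By Lemma 4, the sum does not depend on $N$.

Theorem 8 gives a set $L$ with $\phi(M)=|M\cap L|$ for all $M$. This $L$ is a $(k,t)$-certificate. ∎

### 3.2 Finding a Certificate

Definition 5 is a linear system in the incidence vector of $L$, with exponentially many equations. The next notion selects enough of them.

**Definition 9 (Generating Set).** A set $\mathcal B\subseteq\mathcal M(G)$ is an *ascending generating set* if every PM $M$ is a sum of members $B\in\mathcal B$ with $r(B)\le r(M)$. It is a *descending generating set* if this holds with $r(B)\ge r(M)$.

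Swapping the two colors exchanges these notions.

**Lemma 10.** *In a bipartite graph, an ascending generating set can be computed in deterministic polynomial time. In a general graph, this can be done with an oracle for BCPM.*

The proof is given in Appendix B.1.

> **Algorithm 1.** Input: a nonempty colored graph $G$, an integer $k$, and $t\in\{0,2\}$.
>
> 1. Compute an ascending generating set $\mathcal B^-$ and a descending generating set $\mathcal B^+$.
> 2. For each $B\in\mathcal B^+$ with $r(B)\ge k$, write down the equation $|B\cap L|\equiv_2 0$.
> 3. For each $B\in\mathcal B^-$ with $r(B)\le k+t$, write down the equation $|B\cap L|\equiv_2 r(B)+k+1$.
> 4. Return a solution $L$, or report that none exists.

**Lemma 11.** *The solutions of the system in Algorithm 1 are exactly the $(k,t)$-certificates.*

*Proof.* Every certificate is a solution. Conversely, let $L$ be a solution. A PM $M$ with $r(M)\ge k$ is a sum of PMs from step 2, so $|M\cap L|$ is even. A PM $M$ with $r(M)\le k+t$ is a sum of an odd number of PMs $B_i$ from step 3. Hence
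$$|M\cap L|\equiv_2\sum_i\big(r(B_i)+k+1\big)\equiv_2 r(M)+k+1. \qquad ∎$$

*Proof of Theorem 1.* Run Algorithm 1 with $t=0$, and answer "yes" exactly when the system has no solution. Theorem 6 and Lemma 11 give correctness, and Lemma 10 gives the running time. ∎

### 3.3 Limitation of Parity Certificates

Theorem 6 is false for strongly chordal graphs with $t=0$. Take a triangle $u,b,b'$ with pendant edges $uv,bz,b'z'$, and add two vertices $p,q$ adjacent to each other and to all six vertices. This graph is strongly chordal. Let the red edges be
$$vq,\ pu,\ ub',\ bz,\ pz',\ qz',\ pb,\ qb,\ pb',\ qb'.$$
The unique PM containing $pq$ has one red edge. The other twelve PMs come in pairs, according to the set of mates of $p$ and $q$.

| Mates | $v,z$ | $v,z'$ | $z,z'$ | $v,u$ | $b,z$ | $b',z'$ |
|---|---|---|---|---|---|---|
| Red counts | 0, 1 | 3, 4 | 1, 1 | 1, 3 | 1, 1 | 3, 3 |

The value 2 is missing. A $(2,0)$-certificate would have odd intersection with the PM of count 0 and with no other. This is impossible, because the six PMs in the first three columns sum to zero.

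## 4 Strongly Chordal Graphs

The example shows that we need two missing values. We obtain them by setting one switch aside.

**Lemma 12.** *Let $G$ be strongly chordal with $k_{\min}(G)<k_{\max}(G)$. Then $G$ has a PM with $k$ red edges if and only if there is a switch $C$ with $r(C_0)<r(C_1)$ such that $G-V(C)$ has a PM with $k-r(C_1)$ or $k-r(C_0)$ red edges.*

*Proof.* Sufficiency is clear. For necessity, start from a PM with $k$ red edges and follow a sequence of switches to a PM with a different count. Take the first switch that changes the count. ∎

For the converse reduction, we show that strongly chordal graphs can simulate arbitrary graphs.

**Lemma 13.** *BCPM on general graphs reduces in polynomial time to EM on strongly chordal graphs.*

The proof is given in Appendix B.2.

*Proof of Theorem 2.* One direction is Lemma 13. For the other, let $G$ be strongly chordal. The instance is trivial if $n\le4$, if there is no PM, or if $k_{\min}=k_{\max}$. Otherwise we test the condition of Lemma 12 for each of the $O(n^4)$ switches.

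If $r(C_1)-r(C_0)=1$, Lemma 4 decides the condition from the extreme red counts of $G-V(C)$. If the difference is 2, we run Algorithm 1 on $G-V(C)$ with target $k-r(C_1)$ and $t=2$. By Theorem 6 and Lemma 11, the condition holds exactly when the system has no solution. The BCPM oracle is used only for Lemma 10. ∎

## 5 Conclusion

In bipartite chordal graphs, every missing red count has a linear explanation, and this puts EM in P. In strongly chordal graphs the same holds for two missing counts at distance two, and this makes EM equivalent to BCPM.

Two questions remain close to this work. The first is whether the BCPM oracle can be avoided on interval graphs, to which our hardness construction does not apply. The second concerns bipartite graphs whose chordless cycles have length at most a fixed constant greater than 4. Missing values can then be caused by moduli larger than 2, so a different kind of certificate appears to be needed.

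## A Locally Affine Implies Affine

We prove Theorem 8 by induction on $n$. The induction hypothesis reduces $\phi$ to a function of the mates of two vertices. We then show that this function is a sum of two terms, one for each mate.

### A.1 Some Preparation

The statement is trivial if $G$ is empty or has no PM. Otherwise, Fact 3 gives a vertex $v$ whose neighbors $a_1,\dots,a_d$ can be ordered so that the following holds.

> **(N)** For $i<j$, every neighbor of $a_i$ other than $a_j$ is a neighbor of $a_j$.

Put $u=a_1$. The function $M\mapsto\phi(M\cup\{vu\})$ is locally affine on $G-v-u$, so it is affine by induction. Adding an affine function to $\phi$ changes neither the hypothesis nor the conclusion. We may therefore assume
$$\phi(M)=0\quad\text{for every PM } M \text{ containing } vu. \tag{1}$$
If $d=1$ we are done, so let $d\ge2$.

Call $(a,b)$ *feasible* if $a\ne u$ and some PM $M$ contains $va$ and $ub$. By (N), $ab$ is then an edge, and one switch replaces $va,ub$ by $vu,ab$. By (L1) and (1), the value $\phi(M)$ depends only on $(a,b)$. Denote it by $\gamma(a,b)$.

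It suffices to find functions $\alpha,\beta$ with
$$\gamma(a,b)=\alpha(a)+\beta(b)\quad\text{for all feasible }(a,b). \tag{2}$$
Indeed, then $\phi(M)=|M\cap L|$ for $L=\{va:a\neq u,\ \alpha(a)=1\}\cup\{ub:b\neq v,\ \beta(b)=1\}$.

We will use the following consequence of (N).

> **(F)** If $(a_j,b)$ is feasible, $2\le i<j$ and $b\ne a_i$, then $(a_i,b)$ is feasible.

To see this, let $z$ be the mate of $a_i$, and replace $va_j,a_iz$ by $va_i,a_jz$.

**Lemma 14.** *Let $2\le i<j$. Suppose that two PMs contain $va_j$, differ by a switch, and match $u$ to distinct vertices $b,b'$. If $a_i\notin\{b,b'\}$, then*
$$\gamma(a_j,b)+\gamma(a_j,b')=\gamma(a_i,b)+\gamma(a_i,b').$$

*Proof.* The switch is a cycle $u,b,y,b'$. If $y\ne a_i$, then $a_i$ has the same mate $z$ in both PMs. Replace $va_j,a_iz$ by $va_i,a_jz$ in both. The new PMs differ by the same switch, so (L1) gives the equation.

If $y=a_i$, all nine edges between $\{v,b,b'\}$ and $\{u,a_i,a_j\}$ are present. Keep the common edges outside these six vertices, and complete them by each of the six PMs of this $K_{3,3}$. The resulting PMs sum to zero, so by (L2) their values sum to zero. Two of them contain $vu$ and have value 0. The other four give the equation. ∎

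### A.2 The Case in Which No PM Contains $ua_2$

This case covers all bipartite graphs. Fix $j\ge3$. By Lemma 4, the PMs containing $va_j$ are connected by switches in $G-v-a_j$. By (F) and Lemma 14, the value $\gamma(a_j,b)+\gamma(a_2,b)$ is defined and is the same for all feasible $(a_j,b)$. Call it $\alpha(a_j)$. With $\alpha(a_2)=0$ and $\beta(b)=\gamma(a_2,b)$, we obtain (2).

### A.3 The Case in Which Some PM Contains $ua_2$

Now $G$ contains a triangle, so it is strongly chordal and $N[v]$ is a clique. In a PM containing $ua_2$, the vertex $v$ is matched to some $a_j$ with $j\ge3$. Put
$$p=a_2,\qquad q=a_3,\qquad K=G-\{v,u,p,q\},\qquad Y=N(p)\cap V(K).$$
By (F), the pair $(q,p)$ is feasible, so $K$ has a PM. By (N), we have $N(u)\cap V(K)\subseteq Y\subseteq N(q)$.

Define an auxiliary graph $\Gamma$ on $Y$ by joining distinct $x,x'$ whenever $K-x-x'$ has a PM. Let $B$ be the set of $b\in V(K)$ for which $(q,b)$ is feasible. Equivalently, $B$ consists of the neighbors of $u$ in $K$ that are not isolated in $\Gamma$. For $b\in B$, put
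$$\delta(b)=\gamma(p,b)+\gamma(q,b).$$
We first show that $\delta$ is constant on each component of $\Gamma$. We then make it zero by adding affine functions to $\phi$.

**Lemma 15.** *Let $b,b'\in B$ be distinct. Then $\delta(b)=\delta(b')$ in each of the following cases.*

1. *They have a common neighbor in $\Gamma$.*
2. *They are adjacent in $\Gamma$.*
3. *They are adjacent in $G$.*

*Proof.* For item 1, let $z$ be a common neighbor. There are PMs containing $vq,pz,ub$ and $vq,pz,ub'$. Connect them by switches in $G-\{v,q,p,z\}$. Apply Lemma 14 to every switch that changes the mate of $u$.

For item 2, extend a PM of $K-b-b'$ once by $vq,ub,pb'$ and once by $vq,ub',pb$. Apply Lemma 14.

For item 3, suppose that $bb'\in E(G)$ and $\delta(b)\ne\delta(b')$. Choose PMs $N$ of $K-b-z$ and $N'$ of $K-b'-z'$, with $z,z'\in Y$. By items 1 and 2, the vertices $b,z,b',z'$ are distinct. They are the ends of the two paths in $N+N'$. Let $P$ be the path starting at $b$.

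- If $P$ ends at $b'$, then $N+P$ shows that $b'z\in E(\Gamma)$, contradicting item 1.
- If $P$ ends at $z'$, then $N'+P$ shows that $bb'\in E(\Gamma)$, contradicting item 2.

So $P$ ends at $z$. We have obtained the following configuration:

- vertices $b,b'\in B$ that are adjacent in $G$ and have different values of $\delta$;
- disjoint paths $P,P'$ of odd length in $K$, leading from $b,b'$ to vertices $z,z'\in Y$, such that $K-V(P)-V(P')$ has a PM.

Choose such a configuration with $|P|+|P'|$ minimum. Write $P=t_1\dots t_{2\ell}$, where $t_1=b$ and $t_{2\ell}=z$. No vertex $t_{2i}$ with $i<\ell$ lies in $Y$, since otherwise we could truncate $P$. There is no edge $t_it_j$ with $j-i\ge3$ odd, since otherwise we could shortcut $P$. In both operations, the discarded vertices can be matched along $P$.

Suppose that $\ell\ge2$, and let $x\in\{u,b'\}$. The even cycle $x,t_1,\dots,t_{2\ell},p$ has an odd chord. By the previous paragraph, this chord is $xt_i$ for some odd $i\ge3$. For the smallest such $i$, the even cycle $x,t_1,\dots,t_i$ has no odd chord, so $i=3$.

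Thus $t_3$ is adjacent to both $u$ and $b'$. Both $t_1$ and $t_3$ are adjacent to $z$ in $\Gamma$. Hence $t_3\in B$, and $\delta(t_3)=\delta(b)$ by item 1. Replacing $b$ by $t_3$ and $P$ by $t_3\dots t_{2\ell}$ contradicts minimality. So $P$ is the single edge $bz$. By symmetry, $P'$ is the edge $b'z'$.

Fix a PM of $K-\{b,z,b',z'\}$ and extend it in the following six ways:
$$\begin{array}{ll}
\{vp,qz,ub,b'z'\}, & \{vq,pz,ub,b'z'\},\\
\{vp,qz',ub',bz\}, & \{vq,pz',ub',bz\},\\
\{vu,bb',pz,qz'\}, & \{vu,bb',qz,pz'\}.
\end{array}$$
These PMs sum to zero and agree outside eight vertices. The values of $\phi$ in the three rows sum to $\delta(b)$, $\delta(b')$ and $0$, respectively. So (L2) gives $\delta(b)=\delta(b')$, a contradiction. ∎

**Lemma 16.** *Let $Q$ be the vertex set of a component of $\Gamma$. Then $\delta$ is constant on $B\cap Q$.*

*Proof.* Fix a PM $M$ of $K$. For each edge $xx'$ of $\Gamma[Q]$, the sum of $M$ and a PM of $K-x-x'$ contains an $M$-alternating path from $x$ to $x'$ whose end edges lie in $M$. For any vertex $t$ on this path, one of the two subpaths from $t$ to an end has odd length and has its end edges in $M$. Adding this subpath to $M$ gives a PM of $K-t-x$ or of $K-t-x'$. Therefore $t\in Y$ implies $t\in Q$.

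Let $W$ be the union of the vertex sets of all these paths. Then $K[W]$ is connected and $W\cap Y\subseteq Q$. Given $b,b'\in B\cap Q$, take a shortest path between them in $K[W]$. This path is induced, and $u$ is adjacent to both of its ends. As $G$ has no chordless cycle of length at least 4, the vertex $u$ is adjacent to the whole path. So the path lies in $B\cap Q$, and Lemma 15(3) applies to each of its edges. ∎

For the next step we use part of the Gallai–Edmonds theorem [14]. In any graph, let $D$ be the set of vertices missed by some maximum matching, and let $S$ be the set of their neighbors outside $D$. Then all components of the subgraph induced by $D$ are odd. Their number is $|S|$ plus the number of vertices that a maximum matching misses.

**Lemma 17.** *Let $Q$ be the vertex set of a component of $\Gamma$, with $|Q|\ge2$. There is a set $X\subseteq V(K)$ with $X\cap Y=Q$ such that every PM of $G-v-u$ has exactly $|X|/2$ edges inside $X\cup\{p\}$.*

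*Proof.* Add to $K$ a new vertex $w$ with neighborhood $Q$, and define $D,S$ for this graph. A maximum matching misses one vertex, and $w\in D$. A vertex $t$ of $K$ lies in $D$ exactly when $K-t-x$ has a PM for some $x\in Q\setminus\{t\}$. Hence $D\cap Y=Q$.

Let $X\cup\{w\}$ be the component of $D$ containing $w$, and let $D_1,\dots,D_{|S|}$ be the other components. Then $|X|$ is even, $X\cap Y=Q$, and no $D_i$ meets $Y$.

In $G-v-u$, all outside neighbors of the odd sets $D_i$ lie in $S\cup\{q\}$. So every PM matches at least $|S|$ of these $|S|+1$ vertices into the sets $D_i$. It follows that at most one matching edge joins $X$ to a vertex outside $X\cup\{p\}$. Counting the edge at $p$, at most two matching edges leave $X\cup\{p\}$. This set is odd, so exactly one edge leaves it. ∎

Let $L_Q$ be the set of edges inside $X\cup\{p\}$. By Lemma 17, adding the affine function $|M\cap L_Q|+|X|/2$ to $\phi$ preserves (1). It changes $\gamma(a,b)$ exactly when $ab\in L_Q$. So it flips $\delta$ on $B\cap Q$ and nowhere else. By Lemma 16, we may therefore assume that $\delta=0$.

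Put $\beta(b)=\gamma(p,b)$ whenever $(p,b)$ is feasible, and put $\beta(p)=\gamma(q,p)$. Then (2) holds for $a\in\{p,q\}$, with $\alpha(p)=\alpha(q)=0$.

Finally, let $a=a_j$ with $j\ge4$. By (F), $\beta(b)$ is defined for every feasible $(a,b)$. We must show that $\gamma(a,b)+\beta(b)$ does not depend on $b$. By Lemma 4, it suffices to compare two PMs that contain $va$ and differ by a switch $u,b,y,b'$.

**Case 1:** $\{b,b'\}\ne\{p,q\}$. Apply Lemma 14 with $a_i\in\{p,q\}\setminus\{b,b'\}$.

**Case 2:** $\{b,b'\}=\{p,q\}$. All nine edges between $\{v,u,y\}$ and $\{p,q,a\}$ are present. The six PMs of this $K_{3,3}$ sum to zero, so (L2) gives
$$\gamma(a,p)+\gamma(a,q)+\big(\beta(q)+\beta(a)\big)+\big(\beta(p)+\beta(a)\big)=0.$$
Hence $\gamma(a,p)+\beta(p)=\gamma(a,q)+\beta(q)$.

This proves (2) and completes the proof of Theorem 8. ∎

## B Proofs for Sections 3 and 4

### B.1 Computing Generating Sets

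*Proof of Lemma 10.* We may assume that $G$ has a PM.

**Bipartite graphs.** Let the sides be $X,Y$, and let $M_0$ be a PM with the fewest red edges. Direct the edges of $M_0$ from $Y$ to $X$, and all other edges from $X$ to $Y$. Give length $-1$ to red edges of $M_0$, length $1$ to the other red edges, and length $0$ to blue edges. The directed cycles are the $M_0$-alternating cycles. Each such cycle $Z$ has length
$$\ell(Z)=r(M_0+Z)-r(M_0)\ge0.$$

Fix a shortest directed path $P_{xy}$ from $x$ to $y$ whenever one exists, with $P_{xx}$ empty. For all vertices $s,x$ and all arcs $xy$, form the closed walks
$$W_{s,x}=P_{sx}P_{xs}\qquad\text{and}\qquad W_{s,xy}=P_{sx}\,(xy)\,P_{ys},$$
whenever the paths exist. Decompose each walk into directed cycles. Let $\mathcal B$ consist of $M_0$ and all PMs $M_0+Z$, where $Z$ is one of these cycles.

Let $M$ be a PM, let $C$ be a cycle of $M+M_0$, and let $s$ be a vertex of $C$. Counting edges modulo 2, we have
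$$C=\sum_{xy\in C}W_{s,xy}+\sum_{x\in V(C)}W_{s,x}.$$
Each of these walks has length at most $\ell(C)$, because its shortest paths are no longer than the corresponding parts of $C$. All directed cycles have nonnegative length. Hence each cycle $Z$ in the decompositions of these walks satisfies
$$\ell(Z)\le\ell(C)\le r(M)-r(M_0).$$
Since $Z=(M_0+Z)+M_0$, the PM $M$ is a sum of members of $\mathcal B$ with at most $r(M)$ red edges.

**General graphs.** We first show how to minimize $r(M)$ subject to $|M\cap L|$ being odd, for a given edge set $L$. Replace each edge $e$ by a path with $2n+1$ edges. Among its $n+1$ edges in odd positions, color $n\,r(\{e\})+|\{e\}\cap L|$ red. Color all remaining edges blue.

The PMs of the new graph correspond to the PMs $M$ of $G$, and have $n\,r(M)+|M\cap L|$ red edges. Here $n$ is even and $|M\cap L|<n$. So BCPM with target $nj+n-1$ asks whether some $M$ has $r(M)\le j$ and $|M\cap L|$ odd. Trying all $j$ gives the optimum value. Deleting edges of $G$ for as long as the answer stays positive gives an optimal PM.

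Now start with $\mathcal B=\emptyset$, and repeatedly add a PM with the fewest red edges among those outside the span of $\mathcal B$. To find it, solve the problem above for each $L$ in a basis of the orthogonal complement of the span. The process stops after at most $m$ additions. As long as a PM $M$ is outside the span, every added PM has at most $r(M)$ red edges. Hence $\mathcal B$ is an ascending generating set. ∎

### B.2 Strongly Chordal Graphs Simulate General Graphs

*Proof of Lemma 13.* Let $(H,k)$ be an instance of BCPM. After subtracting an even number from $k$ if necessary, we may assume $k\le|V(H)|+1$. Put $h=k+1$. We subdivide each edge of $H$ and add chords, in such a way that the chords between different gadgets are too expensive to use.

**The graph.** Keep the vertices of $H$, and replace each edge $e=vv'$ by a gadget with two *slopes*. A slope is a sequence $s_0,s_1,\dots,s_{2h+1}$ of vertices, in which each $s_i$ with $i$ odd is adjacent to every other $s_j$ with $j\le i+1$.

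The two slopes share only their last vertex, the *peak* of $e$. One slope starts at $v$, and the other starts at a new vertex $f_e$. All other vertices of the slopes are new. We also add the edge $f_ev'$.

In each slope, call $s_2,s_4,\dots,s_{2h}$ *upper* vertices, and call the vertices of odd index *lower* vertices. Join every peak to every other vertex that is not upper, in all gadgets and in $V(H)$. Let $G_0$ be the resulting graph.

**Strong chordality.** We apply Fact 3(2). The neighbors of an upper vertex $s_{2i}$ are $s_{2i-1},s_{2i+1},\dots,s_{2h+1}$. Their closed neighborhoods increase in this order and contain $N[s_{2i}]$. So all upper vertices are simple, and we delete them.

The peaks are now adjacent to all remaining vertices. The other lower vertices of a slope all have the same closed neighborhood, which consists of themselves, $s_0$ and the peaks, and which is contained in $N[s_0]$. So they are simple, and we delete them. We can then delete the vertices $f_e$, the vertices of $H$, and the peaks, in this order.

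**The colors.** On every slope, define $\pi(s_{2i})=i$ and $\pi(s_{2i+1})=-i$. Put $\pi=0$ on $V(H)$. The edge $f_ev'$ receives the color of $e$. Any other edge $xy$ is red exactly when $\pi(x)+\pi(y)$ is odd.

Define the *cost* of an edge $xy$ as $r(\{xy\})-\pi(x)-\pi(y)$, and put $\Pi=\sum_x\pi(x)$. Every PM $M$ of $G_0$ satisfies $r(M)=\Pi+\operatorname{cost}(M)$. The costs have the following properties.

- The edge $f_ev'$ has cost $r(\{e\})$.
- Every other edge has $\pi(x)+\pi(y)\le1$, so its cost is even and nonnegative.
- The edges $s_is_{i+1}$ have cost 0.
- An edge from a peak to a vertex that is not upper has cost at least $h>k$.

Let $G$ be the disjoint union of $G_0$ and $k$ copies of $K_4$. In each copy, one PM is red and the other edges are blue. Then $G$ is strongly chordal, and the copies contribute exactly the red counts $0,2,\dots,2k$. So $G$ has a PM with $\Pi+k$ red edges if and only if $G_0$ has a PM whose cost is at most $k$ and has the parity of $k$.

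**Correctness.** The edges $s_is_{i+1}$ and $f_ev'$ of a gadget form a path of odd length from $v$ to $v'$. Hence every PM $M_H$ of $H$ gives a PM of $G_0$ of cost $r(M_H)$.

Conversely, let $M$ be a PM of $G_0$ of cost at most $k$. Then every peak is matched to an upper vertex. The gadget of $e=vv'$ has $2h$ upper and $2h+1$ lower vertices. Its upper vertices can only be matched to its lower vertices, so exactly one lower vertex remains. This vertex is not the peak, and it can only be matched to $f_e$ or to $v$. The vertex $f_e$ can only be matched to this lower vertex or to $v'$.

Thus each gadget covers either both or neither of $v$ and $v'$, and it covers both exactly when $f_ev'\in M$. The edges $e$ with $f_ev'\in M$ therefore form a PM $M_H$ of $H$. By the properties of the costs, $\operatorname{cost}(M)-r(M_H)$ is even and nonnegative.

So $(H,k)$ is a yes-instance of BCPM if and only if $(G,\Pi+k)$ is a yes-instance of EM. ∎
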